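\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\hd}{\widehat{\delta}}

\title{Independent increments and efficiency without correct working models in clinical trials with time-lagged outcome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
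\maketitle

\renewcommand{\abstractname}{Summary}
\begin{abstract}
At an interim analysis, augmented inverse probability weighted estimators recover information from subjects whose outcome is still pending. Tsiatis and Davidian showed that these estimators have independent increments when the optimal augmentation functions, which are unknown, are used. Later work restores the property for other estimators by orthogonalizing across a finite set of analyses, but does not make them efficient. We characterize the augmentations that give independent increments and construct an estimator that needs neither a correct working model nor orthogonalization. Its error is approximated by a Brownian motion evaluated at its estimated variance. The approximation is uniform in calendar time, in the entry times, and over nonparametric classes of distributions. With working models based on $d$ strata, it requires only $d=o(n)$, and no estimator can improve on this condition. One fixed sequence of stratifications attains the semiparametric efficiency bound at all times and at every distribution, with no smoothness assumptions on the regressions. No monitoring rule with given analysis times then has better worst-case local operating characteristics than rules based on this estimator.

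\medskip
\noindent\textbf{Keywords:} augmented inverse probability weighting, Brownian motion, early stopping, model misspecification, semiparametric efficiency
\end{abstract}

\section{Introduction}

In most randomized trials the primary outcome becomes known only some time after a subject enters. When a monitoring board meets, many enrolled subjects therefore have covariates and partial follow-up but no outcome. An interim estimator of the treatment effect should use these partial data. It should also have independent increments, because the usual stopping boundaries \cite{Pocock,OBF,LD} rely on that structure.

Tsiatis and Davidian \cite{TD22} proposed augmented inverse probability weighted complete case (AIPWCC) estimators for this purpose. Their main theoretical result is that the influence functions have independent increments when the two augmentation functions equal certain true conditional expectations, and also when there is no augmentation. In practice these conditional expectations are replaced by combinations of basis functions, and the authors note that the property is then not guaranteed. The general theorems of Scharfstein et al.\ \cite{STR} and Jennison and Turnbull \cite{JT} likewise presuppose an efficient estimator. Shoben and Emerson \cite{SE} document failures for inefficient ones.

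The most general remedy we know of is that of Van Lancker et al.\ \cite{VBR}, extended by Tsiatis and Davidian \cite{TD25}. At each of finitely many analyses, the current estimator is replaced by the best linear combination of it and its predecessors. This produces independent increments from any asymptotically linear sequence. The result depends on when the earlier analyses took place, and in general it is not efficient. Lindon and Kallus \cite{LK} obtain confidence sequences in continuous time with delayed outcomes, but for a different estimand, the cumulative reward in the enrolled sample.

In this article, we show that validity and efficiency can be had together, without any correct working model. There are three main results.
\begin{enumerate}
\item Independent increments hold for all entry distributions exactly when the predictions in the augmentation have uncorrelated increments in subject time. Least squares on nested working spaces has this property. It is at least as precise as any orthogonalization of estimators built from the same spaces (Theorem~\ref{t:pop}).
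\item A feasible two-step estimator satisfies a Brownian approximation simultaneously at all calendar times, uniformly over distributions, working spaces, and entry times (Theorem~\ref{t:main}).
\item For one sequence of working spaces, chosen without knowledge of the distribution, this estimator is efficient at all times, and monitoring rules based on it are locally minimax (Theorem~\ref{t:eff}). In restricted models such as proportional odds, it can improve on the optimally augmented estimator of \cite{TD22} by an arbitrarily large factor.
\end{enumerate}

Several ingredients are known. Nested regression for monotone missing data goes back to Anderson \cite{Anderson}, and normal models with finitely many visits are used for monitoring in \cite{GM,HJ}. We use cross-fitting \cite{DML} and optimal weighting of moment conditions \cite{Hansen,Chamberlain}. For a single analysis of a randomized trial, it is known that a consistent regression estimator suffices for efficiency \cite{Wager}. The minimax argument combines limit experiments for sequential decisions \cite{HP,Adusumilli} with Hunt--Stein averaging \cite{Kiefer}. The main technical step here is a maximal inequality in calendar time whose leading term does not depend on the number of follow-up visits.

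Section~\ref{s:frame} gives the framework, and Section~\ref{s:inf} treats influence functions. Section~\ref{s:impl} presents the estimator and its properties. Section~\ref{s:ex} shows by example that the practical algorithm of \cite{TD22} can inflate the type 1 error and that our condition on the number of strata is sharp. The theorems are proved in the Appendix.

\section{Statistical framework}\label{s:frame}

\subsection{General model}

The full data on a subject are $Z=\{X,A,T,Y,\bar L(T)\}$, with distribution $P$. Here $X$ denotes baseline covariates, $A\in\{0,1\}$ is treatment, $Y$ is the outcome, $T\in(0,\tau]$ is the lag until $Y$ is ascertained, and $\bar L(T)$ is the history of time-dependent covariates. By randomization, $\pr(A=1\mid X)=\pi$ for a known $\pi\in(0,1)$. We write $\|\cdot\|$ for the norm of $L^2=L^2(P)$, and $y^{\otimes2}=yy^T$.

The treatment effect $\beta$ is the last coordinate of $\theta\in\mathbb{R}^p$. The true value $\theta_0$ satisfies
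\begin{equation}\label{e:model}
\E\,\cM(Z;\theta_0)=0
\end{equation}
for a known function $\cM$ of dimension $q\ge p$. The case $q=p$ is that of \cite{TD22} and covers mean differences, risk ratios, and odds ratios. Put $M=\cM(Z;\theta_0)$, $D=\E\,\partial\cM(Z;\theta_0)/\partial\theta^T$, and $\iota=(0,\ldots,0,1)^T$. Call a vector $c$ \emph{admissible} if $c^TD=-\iota^T$; then $m=c^TM$ is a full data influence function for $\beta$. For positive definite $\Sigma$, define
\begin{equation}\label{e:cV}
c(\Sigma,D)=-\Sigma^{-1}D(D^T\Sigma^{-1}D)^{-1}\iota,\qquad
V(\Sigma,D)=\iota^T(D^T\Sigma^{-1}D)^{-1}\iota .
\end{equation}
The vector $c(\Sigma,D)$ is admissible, and $c(\Sigma,D)^T\Sigma c'=V(\Sigma,D)$ for every admissible $c'$.

\subsection{Data and assumptions}

Let $\cF_u$ be the $\sigma$-field of the data recorded during a subject's first $u$ time units, with $\cF_0=\sigma(X,A)$ and $\cF_u=\sigma(Z)$ for $u\ge\tau$. These $\sigma$-fields and $\sigma(X)$ are assumed countably generated, as they are for data in separable metric spaces. The $Z_i$, $i=1,\ldots,n$, are independent with distribution $P$. Subject $i$ enters at calendar time $E_i$, and at time $t\ge E_i$ we observe that subject's data through $u=t-E_i$. Let $N(y)=\sum_i I(E_i\le y)$. Monitoring starts at time $t_0$.

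By \emph{random entry} we mean, as in \cite{TD22}, that the $E_i$ are independent draws from a continuous distribution function $Q$ with $Q(t_0-\tau)>0$, independent of the $Z_i$. Theorem~\ref{t:main} allows arbitrary fixed entry times and covers random entry by conditioning.

To obtain uniform statements, we let $P$, and with it $\theta_0$, depend on $n$. The quantities $p,q,\pi,\tau$ are fixed. We assume the following.
\begin{itemize}
\item[(A1)] The variables $|M|^2$ are uniformly integrable. On a ball of fixed radius about $\theta_0$, $\cM$ has two continuous derivatives in $\theta$, both bounded in norm by a function $F(Z)$ with $\|F\|=O(1)$.
\item[(A2)] The smallest singular values of $D$ and of $\var(\xi^*)$ are bounded away from zero, where $\xi^*=M-\E(M\mid X,A)+\E(M\mid X)$.
\item[(A3)] There is a preliminary full data estimator that equals $\theta_0+O_P(n^{-1/2})$ on samples of size of order $n$.
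\end{itemize}
For fixed $P$ these are ordinary conditions for M-estimation, together with nondegeneracy of the covariate-adjusted final analysis. They place no structure on the regression of the outcome on the covariates.

\section{Inference based on interim data}\label{s:inf}

\subsection{Influence functions}

In this section $P$ is fixed, entry is random, and all analysis times $t$ satisfy $Q(t-\tau)>0$. A \emph{prediction path} is a jointly measurable mean zero process $x(u)$, bounded in $L^2$ and adapted to $\cF_u$, with $x(u)=0$ for $u<0$ and $x(u)=x(\tau)$ for $u\ge\tau$. Define
\begin{equation}\label{e:phi}
\varphi_t(x)=\frac{x(t-E)}{Q(E)}-\int_E^\infty x(t-y)\,\frac{dQ(y)}{Q(y)^2}.
\end{equation}

The AIPWCC influence functions of \cite{TD22} have this form. Given their augmentation functions $f$ and $h$, take $x(u)=g(u)-(A-\pi)f(X)$ for $u\ge0$, where $g(u)=m$ if $T\le u$ and otherwise
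\[
g(u)=\E(m\mid T>u)+\frac{Q(t-u)}{Q(t)}\big[h(u)-\E\{h(u)\mid T>u\}\big].
\]
This follows on writing out their censoring martingale, whose hazard at $u=t-y$ is $dQ(y)/Q(y)$. Their optimal choices give $g(u)=\E(m\mid\cF_u)$.

Influence functions $\psi_t$ have \emph{independent increments} if $\E(\psi_s\psi_t)=\E(\psi_t^2)$ for $s\le t$.

\subsection{Independent increments}

\emph{Working spaces} are specified as follows. Choose a closed subspace $\cS_X\subset L^2$ of functions of $X$ that contains the constants. Put $\cA=(A-\pi)\cS_X$, which is orthogonal to $\cS_X$, and $\cS(0)=\cS_X\oplus\cA$. For $0<u<\tau$, choose closed subspaces $\cS(u)\supset\cS(0)$ of $\cF_u$-measurable functions, increasing in $u$. Set $\cS(u)=\{0\}$ for $u<0$ and $\cS(u)=L^2$ for $u\ge\tau$. Thus a regressor, once available, is retained at all later follow-up times.

With $\Pi$ denoting coordinatewise orthogonal projection, define for $u\ge0$
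\[
x_\cS(u)=\Pi\{M\mid\cS(u)\}-\Pi(M\mid\cA),\qquad v(u)=\E\,x_\cS(u)^{\otimes2},\qquad
\Sigma_\cS(t)=\int_{[0,\tau]}\frac{dv(u)}{Q(t-u)},
\]
where $v(u)=0$ for $u<0$. As $x_\cS(u)$ is the projection of $M$ on $\cS(u)\ominus\cA$, the matrix $v(u)$ increases with $u$, and $\Sigma_\cS(t)\ge v(\tau)\ge\var(\xi^*)$. Put
\[
c_t=c\{\Sigma_\cS(t),D\},\qquad V_\cS(t)=V\{\Sigma_\cS(t),D\},\qquad \psi_t=c_t^T\varphi_t(x_\cS).
\]

Let $\cC_t$ be the class of square integrable functions $\psi(E,Z)$ such that $\psi(e,\cdot)\in\cS(t-e)$ for $Q$-almost every $e$, and $\E(\psi\mid Z)-c^TM\in\cA$ for some admissible $c$. It contains every AIPWCC influence function at a time $s\le t$ whose predictions lie in the working spaces and whose $f$ lies in $\cS_X$. It is closed under affine combinations, so it also contains all orthogonalizations of these in the sense of \cite{VBR}, for every schedule of analyses.

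\begin{theorem}\label{t:pop}
(a) Let $x$ be a scalar prediction path that is right-continuous in $L^2$. The functions $\varphi_t(x)$ have independent increments for every entry distribution with a density if and only if
\begin{equation}\label{e:orth}
\E\big[x(u)\{x(\tau)-x(u')\}\big]=0\quad\text{for all }u\le u'.
\end{equation}
(b) For any working spaces, $\psi_t\in\cC_t$ and $\E(\psi_t\psi)=V_\cS(t)$ for all $\psi\in\cC_t$. Consequently the $\psi_t$ have independent increments, and $\psi_t$ has the smallest second moment in $\cC_t$.
\end{theorem}

Condition \eqref{e:orth} involves only covariances, so least squares can enforce it when every model is wrong. When the working spaces are unrestricted, so that $\cS_X=L^2(X)$ and $\cS(u)=L^2(\cF_u)$, we write $v^*$, $\Sigma^*$, $V^*$, and $\psi_t^*$. This special case of (b), with $q=p$, is the result of \cite{TD22}.

\section{Practical implementation and interim monitoring}\label{s:impl}

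\subsection{Treatment effect estimation}

Choose follow-up times $0=u_0<u_1<\cdots<u_{J+1}=\tau$ and finite-dimensional working spaces with $\cS(u)=\cS_j$ for $u_j\le u<u_{j+1}$, $j\le J$. All of these may depend on $n$.

Assign subjects alternately, in order of entry, to two halves, breaking ties without reference to the data. Each half has at least $r=\lfloor N(t_0-\tau)/2\rfloor$ completely followed subjects at $t_0$. Call one half the evaluation half, and call the first $r$ subjects of the other its training sample. Write $\hE$ for the training sample average and $\PP_k$ for the average over the first $k$ subjects of the evaluation half. Let $n_j(t)$ be the number of evaluation subjects who entered by $t-u_j$.

\medskip
\noindent\emph{Step 1 (once, at $t_0$).} From the training sample compute the preliminary estimator $\tth$, with last coordinate $\widetilde\beta$, and $\widehat D=\hE\,\partial\cM(Z;\tth)/\partial\theta^T$. Let $\widetilde R$ be $\cM(Z;\tth)$ with each coordinate clipped to $[-\lambda_n,\lambda_n]$. Regress $\widetilde R$ by least squares on each of $\cS_X,\cS_0,\ldots,\cS_J$, taking minimum norm coefficients if the solution is not unique. Call the fitted functions $g_X,g_0,\ldots,g_J$, and put $g_{J+1}=\widetilde R$. Define
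\[
\widehat a=(A-\pi)\{g_0(X,1)-g_0(X,0)\},\qquad
\widehat\Gamma_0=\hE\,g_X^{\otimes2},\qquad
\widehat\Gamma_j=\hE\,(g_j-g_{j-1})^{\otimes2}\quad(1\le j\le J+1).
\]

\noindent\emph{Step 2 (at any $t\ge t_0$).} Compute
\begin{gather*}
U(t)=\PP_{n_{J+1}(t)}\cM(\cdot\,;\tth)-\PP_{n_0(t)}\widehat a+\sum_{j=0}^J\big\{\PP_{n_j(t)}-\PP_{n_{j+1}(t)}\big\}g_j,\\
\widehat\Sigma(t)=\sum_{j=0}^{J+1}\frac{n\,\widehat\Gamma_j}{N(t-u_j)} .
\end{gather*}
Form $\widetilde\beta+c\{\widehat\Sigma(t),\widehat D\}^TU(t)$ and $V\{\widehat\Sigma(t),\widehat D\}$. Repeat both steps with the halves interchanged, and let $\hb(t)$ and $\hV(t)$ be the averages of the two results.

\medskip
The estimator uses only data available at $t$, and given $t_0$ it does not depend on the schedule of analyses. Its standard error is $\{\hV(t)/n\}^{1/2}$, which is nonincreasing in $t$. The matrices inverted above are nonsingular with probability tending to one; otherwise the estimator may be defined arbitrarily.

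We require $J\le n$, $\lambda_n\to\infty$, $\lambda_n\log n=o(n^{1/2})$, and one of the following.
\begin{itemize}
\item[(B1)] \emph{Strata.} Each of $\cS_X,\cS_0,\ldots,\cS_J$ has as its basis the indicators of a finite partition. The finest partition has $d$ cells, and $\lambda_n^2d=o(n)$.
\item[(B2)] \emph{General basis functions.} Every $y\in\cS_J$ satisfies $y^2\le\kappa\|y\|^2$ almost surely, where $\kappa(J+\log^2n)=o(n)$.
\end{itemize}
Under (B1) the fits are cell means, equal to zero in empty cells. A suitable $\lambda_n$ exists whenever $d=o(n)$, and the cell probabilities are unrestricted. For fixed $P$, (B2) holds for any fixed bounded basis. It also holds for any fixed, linearly independent, square integrable basis after its members are clipped at $\pm\log n$.

\subsection{Interim analysis}

Let $\Gamma_0=v(0)$ and $\Gamma_j=v(u_j)-v(u_{j-1})$, and define
\[
\Sigma_n(t)=\sum_{j=0}^{J+1}\frac{n\,\Gamma_j}{N(t-u_j)},\qquad V_n(t)=V\{\Sigma_n(t),D\}.
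\]
This is the minimal variance of Theorem~\ref{t:pop}(b), with $N/n$ in place of $Q$.

\begin{theorem}\label{t:main}
Consider any sequence of distributions satisfying (A1)--(A3), any sequence of working spaces as in Section 4.1 satisfying (B1) or (B2), and any fixed entry times with $\liminf N(t_0-\tau)/n>0$. Then $V_n(t)$ is bounded away from $0$ and $\infty$ on $t\ge t_0$. On a suitably enlarged probability space there are standard Brownian motions $W_n$ such that, in probability,
\[
\sup_{t\ge t_0}|\hV(t)-V_n(t)|\to0,\qquad
\sup_{t\ge t_0}\Big|n^{1/2}\{\hb(t)-\beta_0\}-W_n\{\hV(t)\}\Big|\to0 .
\]
The second statement also holds with $V_n(t)$ in place of $\hV(t)$.
\end{theorem}

Since the sequences are arbitrary, the approximation is uniform over any class on which the assumptions hold uniformly. In particular, the strata may be chosen by any algorithm from external data, or from a pilot sample that is then set aside. The algorithm need not converge.

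The process $W_n'(i)=iW_n(1/i)$ is again a Brownian motion. Under $\beta_0=0$, the Wald statistic is therefore uniformly within $o_P(1)$ of $W_n'(i)/i^{1/2}$ evaluated at the estimated information $i=1/\hV(t)$. This has three consequences for monitoring.

First, standard boundaries have asymptotically correct level at analysis times that are fixed or determined by enrollment. With a fixed sample size, the proportion of information is $\hV(\infty)/\hV(t)$, where $\hV(\infty)$ is obtained by setting $N=n$.

Second, the same holds if analyses take place when the estimated information first reaches given levels interior to its limiting range, provided only $o(n)$ subjects enter at any one instant. The jumps of $V_n$ are then uniformly $o(1)$, so the overshoot vanishes.

Third, suppose a continuous boundary on the information scale is calibrated for continuous observation of Brownian motion. Its asymptotic level is then at most nominal under any schedule of analyses, including continuous monitoring and schedules driven by the interim estimates.

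\subsection{Efficiency}

We now fix one sequence of strata. List countable generating families of events for $\sigma(X)$ and for each $\cF_u$ with $u/\tau$ a dyadic rational. At stage $k$, take $u_j=j\tau2^{-k}$. Generate the partition for $\cS_X$ by the first $k$ events for $\sigma(X)$, and cross it with $A$ to obtain $\cS_0$. For $1\le j\le J$, obtain $\cS_j$ by refining $\cS_{j-1}$ with the first $k$ events for $\cF_{u_j}$. Use the largest $k$ with $2^{1+k2^k}\le n^{1/2}$, and take $\lambda_n=\log n$. Then (B1) holds. We call these the \emph{universal strata}; they depend on neither $P$ nor $Q$.

For fixed $P$, let $\Lambda$ be the space of $\gamma\in L^2$ such that
\[
\E\gamma=0,\qquad \E(\gamma\mid X,A)=\E(\gamma\mid X),\qquad \E(M\gamma)=-D\dot\theta\ \text{ for some }\dot\theta,
\]
and put $\delta(\gamma)=\iota^T\dot\theta$. In Appendix~C we construct for each $\gamma\in\Lambda$ local alternatives $P_{n,\gamma}$ with score $\gamma$. They preserve randomization and satisfy \eqref{e:model} at $\theta_0+n^{-1/2}\dot\theta$.

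A \emph{monitoring rule} with analysis times $t_0\le t_1<\cdots<t_K$ selects at each $t_k$ an action from a finite set, such as continuing or stopping for efficacy or futility. It may use the data then available, its earlier actions, and external randomization. Its \emph{outcome} is the sequence of actions.

\begin{theorem}\label{t:eff}
Let $P$ be any fixed distribution satisfying (A1)--(A3), let entry be random, and use the universal strata.

(a) Under $P_{n,\gamma}$ for any $\gamma\in\Lambda$, and in particular under $P$, $\sup_{t\ge t_0}|\hV(t)-V^*(t)|\to0$ in probability. The process $n^{1/2}\{\hb(t)-\beta_0\}$, $t\ge t_0$, converges weakly in the supremum norm to $\delta(\gamma)+W\{V^*(t)\}$, where $W$ is a standard Brownian motion.

(b) For each $t\ge t_0$, $V^*(t)$ is the semiparametric variance bound for the data available at $t$, in the model defined by \eqref{e:model} and randomization.

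(c) Let $\beta_0=0$, and let $O_n$ be the outcomes of any sequence of monitoring rules with analysis times $t_1,\ldots,t_K$. For every $\eta>0$ and $\delta_{\max}<\infty$ there is a rule, with outcome $O_n'$, that uses the data only through the values $n^{1/2}\hb(t_k)$ and satisfies
\[
\lim_n\E_{n,\gamma}\,\ell(O_n')\ \le\ \eta+\sup_{\gamma'\in\Lambda:\ \delta(\gamma')=\delta(\gamma)}\ \limsup_n\E_{n,\gamma'}\,\ell(O_n)
\]
simultaneously for all $[0,1]$-valued functions $\ell$ and all $\gamma\in\Lambda$ with $|\delta(\gamma)|\le\delta_{\max}$.
\end{theorem}

Part (c) covers type 1 error, type 2 error, and expected stopping time at once. It is not immediate from (b), because with a time lag the least favorable direction changes from one analysis to the next.

\section{Examples}\label{s:ex}

\subsection{Loss of independent increments}

Consider the difference of means with $T\equiv\tau$. The estimator AIPW1 of \cite{TD22}, which augments with baseline covariates only, has influence function
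\[
\frac{I(E\le t-\tau)}{Q(t-\tau)}\,m-\frac{I(E\le t)}{Q(t)}\,a,\qquad a=\Pi(m\mid\cA).
\]
Since $\E(ma)=\E a^2$, its covariance at times $s\le t$ is
\begin{equation}\label{e:aipw1}
\frac{\E m^2}{Q(t-\tau)}-\frac{\E a^2}{Q\{\max(s,t-\tau)\}} .
\end{equation}
Whenever $a\ne0$ and enrollment is under way, this is less than the variance at $t$, even if the baseline model is correct. For the third simulation scenario of \cite{TD22}, the reported final variances give $\E a^2/n\approx0.71$. Then \eqref{e:aipw1} predicts shortfalls of $0.21$ and $0.36$ for the first analysis paired with the second and third. The reported null Monte Carlo matrix shows $0.27$ and $0.31$. The effect is small there, but it need not be.

\begin{proposition}\label{p:fail}
Fix information fractions $0<p_1<\cdots<p_K=1$ and one-sided boundaries $b_1,\ldots,b_K$. There are null distributions, uniform entry distributions, and analysis times with these fractions for which the asymptotic rejection probability of AIPW1 is arbitrarily close to $1-\prod_k\Phi(b_k)$, where $\Phi$ is the standard normal distribution function.
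\end{proposition}

\begin{proof}
Let $Y=X+\sigma X'$, where $X$ and $X'$ are standard normal, $X,X',A$ are independent, and $\cS_X=\mathrm{span}(1,X)$. Then $m=(A-\pi)Y/\{\pi(1-\pi)\}$, and $a$ is the same expression with $X$ in place of $Y$. Let $Q$ be uniform on $[0,t_K]$. At $\sigma=0$, \eqref{e:aipw1} shows that information is proportional to $t(t-\tau)$ and that analyses more than $\tau$ apart are uncorrelated. For large $t_K$, the times with $t_k(t_k-\tau)=p_kt_K(t_K-\tau)$ are more than $\tau$ apart. The times that achieve the fractions $p_k$, and the correlations between them, are continuous in $\sigma$. Let $\sigma\downarrow0$.
\end{proof}

For five equally spaced analyses and the Pocock boundary $2.413$, the limit is $0.039$ against a nominal $0.025$. As the fractions cluster near one, a constant boundary of nominal level $\alpha$ gives a limit tending to $1-(1-\alpha)^K$. The example is extreme: it uses information-based monitoring and a nearly perfect covariate. It does show that approximate independent increments cannot be assumed in general.

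\subsection{Gain under proportional odds}

Suppose $Y$ has three ordered categories, each of positive probability, and there are no covariates. Whether $Y=3$ (death) is known at time $u_1<\tau$, and the other two categories are distinguished only at $\tau$. Let $\cM$ consist of the four functions $I(A=a)\{I(Y\le j)-\mathrm{expit}(\alpha_j+\beta a)\}$, $a=0,1$, $j=1,2$, and let $\beta_0=0$.

The optimal estimator of \cite{TD22} keeps one full data influence function $m$ at all times, for instance that of maximum likelihood. This $m$ separates the first two categories, so the variance is at least a positive constant times $1/Q(t-\tau)$. The log odds ratio for survival alone corresponds to an admissible $c$, so $V^*(t)$ is at most a constant times $1/Q(t-u_1)$. Under uniform entry starting at time 0, the ratio of the two variances tends to infinity as $t\downarrow\tau$. This gain relies on the proportional odds model.

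\subsection{The number of strata}

\begin{proposition}\label{p:sharp}
Let $0<\varepsilon\le1/2$, and let entry be random with $Q(t-\tau)=\varepsilon$ and $Q(t)=1$. There are stratifications with $d\le\varepsilon n$ such that, for every sequence of estimators $\check\beta$ based on the data at $t$, some sequence of distributions satisfying (A1)--(A3) has $V_n(t)=V^*(t)\to2$ and
\[
\limsup_n\pr\big(n^{1/2}|\check\beta-\beta_0|\le1\big)<\pr\{|N(0,2)|\le1\}.
\]
\end{proposition}

\begin{proof}
Take the difference of means, $\pi=1/2$, and $T\equiv\tau$. Let $X$ be uniform on $k=\lfloor\varepsilon n/2\rfloor$ points, and let the strata be the $2k$ values of $(X,A)$. Put $Y=s(X,A)$, with a prior under which the $s(x,a)$ are independent random signs. On sets of sign patterns with prior probability tending to one, the covariance matrix of $\{s(X,0),s(X,1)\}$ tends to the identity. On these sets (A1)--(A3) hold, and $V_n(t)=V^*(t)=\var\{s(X,1)-s(X,0)\}\to2$.

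The number of strata with no observed outcome is $2ke^{-1}\{1+o_P(1)\}$. Given the data, $\beta_0$ is a constant plus $k^{-1}$ times a sum of that many independent signs. The posterior of $n^{1/2}\beta_0$ is thus asymptotically normal with variance $4/(e\varepsilon)\ge8/e>2$. The prior average of the probability in the statement is at most $\pr\{|N(0,8/e)|\le1\}+o(1)$, so the same bound holds for some sign pattern in the sets above.
\end{proof}

Hence no estimator can replace $d=o(n)$ in Theorem~\ref{t:main} by $d\le\varepsilon n$. Also, although validity is uniform in $P$, efficiency cannot be. The argument is in the spirit of Robins and Ritov \cite{RR}; see \cite{Zeng} for related bounds in observational studies.

\section{Discussion}

Independent increments do not require correct predictions of the pending outcomes. It suffices that predictions be least squares fits on nested sets of regressors. The quality of the regressors determines only how quickly information accrues, and letting them grow attains the efficiency bound.

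All results are asymptotic, and we report no simulations. The universal strata grow too slowly to be a practical recommendation. In a trial one would use a modest basis or well-chosen strata, to which Theorem~\ref{t:main} applies. Step 1 also needs enough completed subjects at $t_0$ to fit the regressions. As in \cite{TD22}, we assume simple randomization, administrative censoring only, and entry times unrelated to subject characteristics. If the population drifts, the marginal treatment effect for the completed trial need not be identified at an interim analysis.

\appendix

\section{Demonstration of Theorem~\ref{t:pop}}

(a) Put $\rho(u)=x(\tau)-x(u)$, $k_t(y)=\rho(t-y)/Q(y)$, and $\bar k_t(e)=\int_e^\infty k_t\,dQ/Q$. The function $k_t$ vanishes for $y\le t-\tau$, so it is square integrable. Since $\int_e^\infty dQ/Q^2=1/Q(e)-1$,
\[
\varphi_t(x)=x(\tau)-\{k_t(E)-\bar k_t(E)\}.
\]
Fubini's theorem gives $\int\bar k\,dQ=\int k\,dQ$ and $\int\bar k^2dQ=2\int k\bar k\,dQ$. Thus $k\mapsto k-\bar k$ is a linear isometry into the mean zero functions, a fact familiar from survival analysis \cite{RW}. Applying it conditionally on $Z$ gives $\E\{\varphi_t(x)\mid Z\}=x(\tau)$ and, for $s\le t$,
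\begin{equation}\label{e:defect}
\E\{\varphi_s(x)\varphi_t(x)\}-\E\varphi_t(x)^2=\int\mathcal D(s-y,t-y)\frac{dQ(y)}{Q(y)^2},
\end{equation}
where $\mathcal D(u,u')=\E[\{x(u')-x(u)\}\{x(\tau)-x(u')\}]$. Condition \eqref{e:orth} makes $\mathcal D$ vanish.

Conversely, fix $u<u'$. Choose $y_0$ with $y_0+\min(u,0)>\tau+2$, and put $s=y_0+u$ and $t=y_0+u'$. Let $Q$ be the equal mixture of the uniform distributions on $[0,1]$ and $[y_0-\eta,y_0]$, where $0<\eta<1$. The integrand of \eqref{e:defect} is zero on the first interval, and $dQ/Q^2$ has mass one on the second. Letting $\eta\downarrow0$ gives $\mathcal D(u,u')=0$ by right-continuity. The case $u<0$ yields $\E[x(u')\{x(\tau)-x(u')\}]=0$, and subtraction gives \eqref{e:orth}.

(b) Define the vector
\begin{equation}\label{e:gamma}
\gamma_t=\frac{x_\cS(\tau)}{Q(t-\tau)}-\int_{t-\tau}^tx_\cS(t-y)\frac{dQ(y)}{Q(y)^2}.
\end{equation}
We have $\Pi\{x_\cS(u)\mid\cS(u')\}=x_\cS\{\min(u,u')\}$. For $t-\tau<e\le t$, projecting \eqref{e:gamma} on $\cS(t-e)$ and splitting the integral at $e$ gives \eqref{e:phi} at $E=e$. For $e\le t-\tau$, \eqref{e:phi} equals $\gamma_t$, and for $e>t$ it is zero. In all cases,
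\begin{equation}\label{e:proj}
\varphi_t(x_\cS)\big|_{E=e}=\Pi\{\gamma_t\mid\cS(t-e)\}.
\end{equation}
Together with $\E\{\varphi_t(x_\cS)\mid Z\}=M-\Pi(M\mid\cA)$, this shows $\psi_t\in\cC_t$.

Next, $\gamma_t$ is orthogonal to $\cA$. Also $\E\{x_\cS(u)M^T\}=v(u)$, so integration by parts gives $\E(\gamma_tM^T)=\Sigma_\cS(t)$. If $\psi\in\cC_t$ has admissible vector $c$, then \eqref{e:proj} yields
\[
\E(\psi_t\psi)=c_t^T\E(\gamma_t\psi)=c_t^T\E\{\gamma_t\E(\psi\mid Z)\}=c_t^T\Sigma_\cS(t)c=V_\cS(t).
\]
Since $\cC_s\subset\cC_t$ for $s\le t$, independent increments follow. Minimality follows from $\E\psi^2=V_\cS(t)+\E(\psi-\psi_t)^2$. \qed

\section{Demonstration of Theorem~\ref{t:main}}

Here $C$ denotes constants not depending on $n$. Note that $r$ is of order $n$. We use the following consequence of Bernstein's inequality \cite[Lemmas 2.2.9 and 2.2.10]{VW}. If each of $\zeta_1,\ldots,\zeta_\nu$ is a sum of independent centered terms bounded by $B$ and has variance at most $\sigma^2$, then
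\begin{equation}\label{e:bern}
\E\max_i|\zeta_i|\le C\{\sigma(\log2\nu)^{1/2}+B\log2\nu\}.
\end{equation}

\subsection{A maximal inequality in calendar time}

\begin{lemma}\label{l:chain}
Let $\zeta(t)$, indexed by a set of $\nu$ points, be a sum of independent centered processes, each bounded by $B$. Suppose $\E\{\zeta(t)-\zeta(s)\}^2\le|w(t)-w(s)|$ for a function $w$ with values in $[0,\bar w]$. Cut $[0,\bar w]$ into $2^k$ equal intervals, group the indices by the interval containing $w(t)$, and let $t^{(k)}$ be a fixed representative of the group of $t$. Then
\[
\E\max_t|\zeta(t)-\zeta(t^{(k)})|\le C\big[\{\bar w(k+1)2^{-k}\}^{1/2}+(k+1)^2B\log3\nu\big].
\]
\end{lemma}

\begin{proof}
Let $k'=k+\lceil\log_2\log3\nu\rceil$. For $k<i\le k'$ there are at most $2^i$ differences $\zeta(t^{(i)})-\zeta(t^{(i-1)})$, each of variance at most $2^{1-i}\bar w$. By \eqref{e:bern}, their expected maximum is at most $C\{(\bar w\,i2^{-i})^{1/2}+Bi\}$. The $\nu$ differences $\zeta(t)-\zeta(t^{(k')})$ have variance at most $2^{-k}\bar w/\log3\nu$, so they contribute at most $C\{(2^{-k}\bar w)^{1/2}+B\log3\nu\}$. Add these bounds and use $k'^2\le C(k+1)^2\log3\nu$.
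\end{proof}

For functions $y_0,\ldots,y_{J+1}$ of $Z$, with $y_{-1}=0$, define
\[
\Psi_t(y)=\sum_{j=0}^{J+1}\PP_{n_j(t)}(y_j-y_{j-1}).
\]
Let $j(k,t)$ be the largest $j$ with $k\le n_j(t)$, or $-1$ if there is none. Telescoping in $k$ and summing over $j$ gives, for $t\ge t_0$,
\begin{equation}\label{e:helm}
\Psi_t(y)=\PP_ry_{J+1}+H_t(y),\qquad H_t(y)=\sum_{k>r}(\PP_k-\PP_{k-1})\,y_{j(k,t)} .
\end{equation}
The sum runs over the evaluation half and defines $H_t(y)$ for all real $t$.

\begin{lemma}\label{l:max}
Suppose the $y_j$ are scalar, $|y_j|\le B$, and $\|y_j-y_l\|^2\le\omega_j-\omega_l$ for $-1\le l<j\le J+1$, where $\omega_{-1}=0$. Then
\[
\E\sup_t|H_t(y)|\le C\{(\omega_{J+1}/n)^{1/2}+Bn^{-1}\log n\}.
\]
\end{lemma}

\begin{proof}
We have $\cov(\PP_ky,\PP_ly')=\cov(y,y')/\max(k,l)$. Hence $(\PP_k-\PP_{k-1})y$ and $(\PP_l-\PP_{l-1})y'$ are uncorrelated for $k\ne l$. The first has mean zero and variance $\var(y)/\{k(k-1)\}$. It follows that, for $s\le t$,
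\[
\E\{H_t(y)-H_s(y)\}^2\le w(t)-w(s),\qquad w(t)=\sum_{k>r}\frac{\omega_{j(k,t)}}{k(k-1)}\le\frac{\omega_{J+1}}r .
\]
The terms of $H_t(y)$ involving any one subject have total absolute value at most $B/r+B\sum_{k>r}\{k(k-1)\}^{-1}\le2B/r$. Centering these contributions leaves their sum unchanged. As $t$ varies there are at most $n(J+2)+1$ distinct variables $H_t(y)$, and one of them, at a time before the first entry, is zero. Apply Lemma~\ref{l:chain} with $k=0$.
\end{proof}

\subsection{The fitted regressions}

Let $R$ be $M$ clipped at $\pm\lambda_n$. By (A1), $\|R-M\|\to0$. Let $G_X,G_0,\ldots,G_J$ be the projections of $R$ on the working spaces, and put $G_{J+1}=R$. Define $e_j=g_j-G_j$ for $0\le j\le J$, and $e_{-1}=e_{J+1}=0$. Put $B_n=\lambda_n$ under (B1) and $B_n=\lambda_n+\kappa^{1/2}$ under (B2). In both cases the functions $G$ are bounded by $CB_n$, and $B_n\log n=o(n^{1/2})$.

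\begin{lemma}\label{l:fit}
With probability tending to one, each coordinate of $(e_j)$ satisfies the hypotheses of Lemma~\ref{l:max} with $B=CB_n$ and with numbers $\omega_j$, depending on the training sample, such that $\omega_{J+1}=o_P(1)$. Moreover,
\begin{equation}\label{e:gram}
\max_{j\in\{X,0,\ldots,J+1\}}\big|\hE\,g_j^{\otimes2}-\E\,G_j^{\otimes2}\big|=o_P(1).
\end{equation}
\end{lemma}

\begin{proof}
We work coordinatewise until the last step. Put $\eta_n=|\tth-\theta_0|=O_P(n^{-1/2})$. With probability tending to one, $|\widetilde R-R|\le\eta_nF$.

\emph{Case (B1).} Nested partitions whose finest member has $d$ cells have fewer than $2d$ distinct cells in all. Consider such a cell $\Omega$, with probability $p_\Omega>0$ and training count $N_\Omega$. Let $e_\Omega$ be its fitted value minus $\E(R\mid\Omega)$, and let $e^\circ_\Omega$ be the same quantity when $R$ is fitted in place of $\widetilde R$. Including the case $N_\Omega=0$,
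\[
\E\{(e_\Omega^\circ)^2\mid N_\Omega\}\le\frac{2\lambda_n^2}{N_\Omega+1},\qquad
\E\frac1{N_\Omega+1}\le\frac1{(r+1)p_\Omega}.
\]
Therefore $\E\sum_\Omega(p_\Omega+N_\Omega/r)(e^\circ_\Omega)^2\le8d\lambda_n^2/r\to0$. Also $|e_\Omega-e_\Omega^\circ|\le\eta_n\bar F_\Omega$, where $\bar F_\Omega$ is the training mean of $F$ in $\Omega$, or zero if there is no training subject there. By Jensen's inequality, $\sum_\Omega p_\Omega\E\bar F_\Omega^2\le2d\|F\|^2$. Hence $\sum_\Omega p_\Omega e_\Omega^2=o_P(1)$.

Each cell belongs to the $j$th partition for an interval of indices $j\in\{0,\ldots,J\}$. Say that it appears at the first of these and disappears at the index after the last. Define
\[
\omega_j=2\sum_\Omega p_\Omega e_\Omega^2\,\{I(\Omega\text{ has appeared by }j)+I(\Omega\text{ has disappeared by }j)\}.
\]
In $e_j-e_l$, the cells common to both partitions cancel. What remains is a sum of terms $e_\Omega I_\Omega$ over disjoint cells that appear in $(l,j]$, minus such a sum over disjoint cells that disappear in $(l,j]$. Thus $\|e_j-e_l\|^2\le\omega_j-\omega_l$. We also have $\omega_{J+1}=o_P(1)$ and $|e_j|\le2\lambda_n$. Finally, least squares is a contraction in the empirical norm, so
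\[
\max_j\hE(g_j-G_j)^2\le2\eta_n^2\hE F^2+2\sum_\Omega(N_\Omega/r)(e_\Omega^\circ)^2=o_P(1).
\]

\emph{Case (B2).} Let $b$ be an orthonormal basis of $\cS_J$ whose initial segments $b_{(j)}$ span the smaller spaces. Then $|b|^2\le\kappa$ almost surely, and the dimension is at most $\kappa$. The matrix Chernoff inequality \cite{Tropp} gives, for $0<z<1$,
\[
\pr\big(\|\hE\,bb^T-I\|_{\mathrm{op}}>z\big)\le2\kappa\exp\{-rz^2/(3\kappa)\}\to0 .
\]
When this operator norm is at most $1/2$, the normal equations give
\[
\|g_j-G_j\|\le2\eta_n(\hE F^2)^{1/2}+2\big|\hE\{b_{(j)}(R-G_j)\}\big|,\qquad j\in\{X,0,\ldots,J\}.
\]
The last average has mean zero and mean square at most $\kappa\|R\|^2/r$. Summing over these $j$ gives $\sum_j\|g_j-G_j\|^2=O_P\{(J+2)\kappa/n\}=o_P(1)$. Take $\omega_j-\omega_{j-1}=2\|e_j\|^2+2\|e_{j-1}\|^2$, and note that $|e_j|\le\kappa^{1/2}\|e_j\|$. On the same event $\hE(g_j-G_j)^2\le\frac32\|g_j-G_j\|^2$. Since also $\hE(\widetilde R-R)^2=o_P(1)$, we again have $\max_j\hE(g_j-G_j)^2=o_P(1)$.

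In both cases, the entries of $G_j^{\otimes2}$ are bounded by $CB_n^2$ and have variance at most $CB_n^2$. By \eqref{e:bern}, $\max_j|(\hE-\E)G_j^{\otimes2}|=o_P(1)$. The Cauchy--Schwarz inequality now gives \eqref{e:gram}.
\end{proof}

\subsection{Completion of the argument}

\emph{The variance estimator.} Successive differences of nested least squares fits are orthogonal in the training sample. Hence
\[
\sum_{l\le j}\widehat\Gamma_l=\hE\big(g_X^{\otimes2}+g_j^{\otimes2}-g_0^{\otimes2}\big).
\]
The matrix $v(u_j)$ is the corresponding population expression in the projections of $M$. By \eqref{e:gram} and $\|R-M\|\to0$, the two differ by $o_P(1)$ uniformly in $j$. The weights $n/N(t-u_j)$ are monotone in $j$ and lie in $[1,C]$. Summation by parts thus gives $\sup_t|\widehat\Sigma(t)-\Sigma_n(t)|=o_P(1)$. Also $\widehat D-D=o_P(1)$ by (A1) and (A3).

We have $\var(\xi^*)\le\Sigma_n(t)\le C\,\E M^{\otimes2}$. By (A1) and (A2), the pairs $\{\Sigma_n(t),D\}$ therefore stay in a compact set near which the maps \eqref{e:cV} are Lipschitz and $V$ is positive. This proves the assertions about $V_n$ and $\hV$. It also shows that $c\{\widehat\Sigma(t),\widehat D\}-c\{\Sigma_n(t),D\}=o_P(1)$ uniformly in $t$.

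\emph{Linearization.} Put $a=G_0-G_X=\Pi(R\mid\cA)$ and $y_j=G_j-a-\E R$ for $0\le j\le J+1$. The increments $y_j-y_{j-1}$ are centered and mutually uncorrelated. Direct substitution, with \eqref{e:helm}, gives
\begin{align*}
U(t)-\Psi_t(y)={}&H_t(e)-\PP_{n_0(t)}(\widehat a-a)+\PP_{n_{J+1}(t)}(M-R+\E R)\\
&+\PP_{n_{J+1}(t)}\{\cM(\cdot\,;\tth)-M\}.
\end{align*}
Condition on the training sample, which is independent of the evaluation half. The first term is $o_P(n^{-1/2})$ uniformly in $t$, by Lemmas~\ref{l:max} and~\ref{l:fit}. The second and third terms average centered functions of norm $o_P(1)$; for the second, note that $\widehat a-a=\Pi(e_0\mid\cA)$. Kolmogorov's maximal inequality makes both uniformly $o_P(n^{-1/2})$. By Taylor's theorem, (A1), and the same inequality, the last term is $D(\tth-\theta_0)+O_P(n^{-1})$ uniformly in $t$.

Lemma~\ref{l:max} with $\omega_j=\|y_j\|^2$ gives $\sup_t|\Psi_t(y)|=O_P(n^{-1/2})$. Let $\zeta(t)$ be $n^{1/2}$ times the average of $\Psi_t(y)$ over the two halves. By admissibility the preliminary estimator cancels, leaving
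\begin{equation}\label{e:lin}
\sup_{t\ge t_0}\big|n^{1/2}\{\hb(t)-\beta_0\}-c\{\Sigma_n(t),D\}^T\zeta(t)\big|=o_P(1).
\end{equation}

\emph{Gaussian approximation.} Let $n_j'(t)$ be the counts for the other half. Since the increments of $y$ are uncorrelated, for $s\le t$ we have exactly
\[
\E\{\zeta(s)\zeta(t)^T\}=\bar\Sigma(t):=\frac n4\sum_{j=0}^{J+1}\var(y_j-y_{j-1})\Big\{\frac1{n_j(t)}+\frac1{n_j'(t)}\Big\}.
\]
The two counts sum to $N(t-u_j)$ and differ by at most one. With $\|R-M\|\to0$ and summation by parts, this gives $\sup_t|\bar\Sigma(t)-\Sigma_n(t)|\to0$. We may therefore replace the linear term in \eqref{e:lin} by $\chi(t)=c\{\bar\Sigma(t),D\}^T\zeta(t)$. By the identity following \eqref{e:cV}, $\E\{\chi(s)\chi(t)\}=\bar V(t):=V\{\bar\Sigma(t),D\}$ for $s\le t$. As $\bar V$ is nonincreasing, this is the covariance function of $W\{\bar V(t)\}$.

By \eqref{e:helm}, $\zeta$ is a sum of independent centered processes bounded by $CB_nn^{-1/2}=o(1/\log n)$. It has at most $n(J+2)+1$ distinct time points. Apply Lemma~\ref{l:chain} to each coordinate with $w(t)=\mathrm{tr}\,\bar\Sigma(t)$. The matrices $\bar\Sigma(t)$ are ordered, so within a group they differ by at most $C2^{-k}$, and so do $c\{\bar\Sigma(t),D\}$ and $\bar V(t)$. Consequently
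\[
\lim_{k\to\infty}\limsup_n\E\sup_t|\chi(t)-\chi(t^{(k)})|=0 .
\]
The same holds for $W\{\bar V(t)\}$, by continuity of Brownian motion.

For fixed $k$ there are at most $2^k$ representatives. Along any subsequence on which their number is constant and their covariance matrix converges, the Lindeberg theorem shows that $\chi$ and $W(\bar V)$ have the same limit at these points. Hence the bounded Lipschitz distance between the laws of the two processes, in the supremum norm, tends to zero.

On any separable metric space, the Prokhorov distance is at most twice the square root of the bounded Lipschitz distance. By Strassen's theorem, laws at Prokhorov distance less than $\eta$ can be coupled to lie within $\eta$ of each other with probability at least $1-\eta$ \cite[Sections 11.3 and 11.6]{Dudley}. Apply this to the finitely many distinct time points, and complete the Gaussian vector to a Brownian motion $W_n$ using independent randomness. Then $\sup_t|\chi(t)-W_n\{\bar V(t)\}|=o_P(1)$. Uniform continuity of Brownian paths on bounded intervals allows $\bar V$ to be replaced by $V_n$ or $\hV$. \qed

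\section{Demonstration of Theorem~\ref{t:eff}}

\emph{Local alternatives.} Let $\Lambda_0$ be the space defined by the first two conditions on $\Lambda$. The projection on $\Lambda_0$ is $\gamma\mapsto\gamma-\E(\gamma\mid X,A)+\E(\gamma\mid X)-\E\gamma$, which preserves boundedness. Since $\E(M\xi^{*T})=\var(\xi^*)$ is nonsingular, clipping and projecting $\xi^*$ gives a bounded vector $\xi'$, with coordinates in $\Lambda_0$, for which $\E(M\xi'^T)$ is nonsingular.

Given $\gamma\in\Lambda$, clip it at $\pm n^{1/4}$ and project on $\Lambda_0$ to obtain $\gamma_n'$. Put $M_n=\cM(Z;\theta_0+n^{-1/2}\dot\theta)$, and for large $n$ define $a_n$ by
\[
\E(M_n\xi'^T)\,a_n=-n^{1/2}\E M_n-\E(M_n\gamma_n').
\]
The right side tends to $-D\dot\theta-\E(M\gamma)=0$. Hence $\gamma_n''=\gamma_n'+a_n^T\xi'$ tends to $\gamma$ in $L^2$ and is uniformly $O(n^{1/4})$. Let $P_{n,\gamma}$ have density $1+n^{-1/2}\gamma_n''$ with respect to $P$. It preserves randomization because $\gamma_n''\in\Lambda_0$, and it gives $M_n$ mean zero.

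Put $\sigma_t(\gamma)=I(E\le t)\,\E(\gamma\mid\cF_u)|_{u=t-E}$. The likelihood ratio of one subject's data at time $t$ is $1+n^{-1/2}\sigma_t(\gamma_n'')$. By Taylor expansion, the log likelihood ratio of the sample is
\begin{equation}\label{e:lan}
n^{-1/2}\sum_{i=1}^n\sigma_{t}(\gamma)(E_i,Z_i)-\tfrac12\E\sigma_t(\gamma)^2+o_P(1).
\end{equation}
The same holds for the full data, so the local alternatives are contiguous to $P$.

(a) Let $v_n$ be the function $v$ for the universal strata. For dyadic $u/\tau<1$, the partition at $u$ eventually refines the partition generated by any given finite number of the generating events for $\cF_u$. By martingale convergence, the projection of $M$ at $u$ tends to $\E(M\mid\cF_u)$ in $L^2$. Likewise its projection on $\cS_X$ tends to $\E(M\mid X)$. Hence $v_n(u)\to v^*(u)$ on a dense subset of $[0,\tau]$ that includes $\tau$, and the measures $dv_n$ converge weakly to $dv^*$.

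The functions $u\mapsto1/Q(t-u)$, $t\ge t_0$, are uniformly bounded and equicontinuous on $[0,\tau]$, so their integrals converge uniformly in $t$. With the Glivenko--Cantelli theorem for $N/n$, this gives $\sup_t|\Sigma_n(t)-\Sigma^*(t)|\to0$ in probability. Theorem~\ref{t:main} then gives $\sup_t|\hV(t)-V^*(t)|\to0$ under $P$, and by contiguity under $P_{n,\gamma}$.

Assumptions (A1) and (A2) hold along $P_{n,\gamma}$ because its density tends uniformly to one and $\|M_n-M\|\to0$. For (A2), note that $z^T\var(\xi^*)z$ is the squared distance from $z^TM$ to $(A-\pi)L^2(X)$. Assumption (A3) holds by contiguity. Theorem~\ref{t:main}, applied along $P_{n,\gamma}$, now gives the weak convergence.

(b) Take the unrestricted spaces in \eqref{e:gamma}, and put $\gamma_t^*=c_t^T\gamma_t$. Then $\gamma_t^*\in\Lambda_0$, and $\E(M\gamma^*_t)=\Sigma^*(t)c_t$ lies in the range of $D$. So $\gamma_t^*\in\Lambda$, and $\sigma_t(\gamma_t^*)=\psi_t^*$ by \eqref{e:proj}. For every $\gamma\in\Lambda$,
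\begin{equation}\label{e:grad}
\E\{\psi_t^*\sigma_t(\gamma)\}=\E(\psi_t^*\gamma)=c_t^T\E(\xi^*\gamma)=c_t^T\E(M\gamma)=\delta(\gamma).
\end{equation}
Thus $\psi_t^*$ represents the derivative of $\beta$ and is itself a score, so it is the efficient influence function. By \eqref{e:lan} and the convolution theorem \cite[Theorem 3.11.2]{VW}, the limit law of any regular estimator is $N\{0,V^*(t)\}$ convolved with another distribution. By (a), $\hb(t)$ is regular and attains this bound.

(c) Restrict $\gamma$ to the span of $\gamma^*_{t_1},\ldots,\gamma^*_{t_K}$. Identify this span with a Euclidean space, and write $\delta(\gamma)=\dot\beta^T\gamma$. At $t_k$, \eqref{e:lan} takes the form $\gamma^T\Delta_{n,k}-\gamma^TI_k\gamma/2+o_P(1)$. The matrix $I_k$ is nonsingular because $Q(t_k-\tau)>0$. By \eqref{e:grad} and the Cauchy--Schwarz inequality, with equality at $\gamma^*_{t_k}$,
\[
\dot\beta^TI_k^{-1}\dot\beta=\sup_{\gamma\ne0}\frac{\delta(\gamma)^2}{\E\sigma_{t_k}(\gamma)^2}=V^*(t_k).
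\]

We first pass to the limit experiment, as in \cite{HP}. The scores form a martingale in $k$. Along a subsequence, $(O_n,\Delta_{n,1},\ldots,\Delta_{n,K})$ therefore converges under $P$ to $(O,\Delta_1,\ldots,\Delta_K)$, where the $\Delta_k$ are Gaussian with independent increments and variances $I_k$. The likelihood ratios are martingales in $k$. They are uniformly integrable, since their limits have mean one. So, for every $\gamma$, $\exp(\gamma^T\Delta_k-\gamma^TI_k\gamma/2)$ is a martingale with respect to the actions and scores through analysis $k$. This identifies the conditional moment generating function of $\Delta_{k+1}-\Delta_k$ and shows that the increment is independent of that past. Thus $O$ is the outcome of a randomized rule that uses only $\Delta_1,\ldots,\Delta_k$ and earlier actions at analysis $k$. By Le Cam's third lemma, the subsequential limit law of $O_n$ under $P_{n,\gamma}$ is the outcome law of this rule when $\Delta_k$ has mean $I_k\gamma$.

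We next remove the nuisance directions. Put $\hg_k=I_k^{-1}\Delta_k$ and $\hd_k=\dot\beta^T\hg_k$. The vector $(\hd_k)$ has the law of $(\delta+W\{V^*(t_k)\})$, where $\delta=\delta(\gamma)$. The differences $\hg_{k+1}-\hg_k$ are centered, mutually independent, and independent of $\hg_K$. Gaussian regression gives
\begin{equation}\label{e:reg}
\hg_{k+1}-\hg_k=z_k(\hd_{k+1}-\hd_k)+\epsilon_k,
\end{equation}
with constant vectors $z_k$. The $\epsilon_k$ are jointly independent of $(\hd_1,\ldots,\hd_K)$, and their law is free of $\gamma$.

Fix $\gamma^\circ$ with $\dot\beta^T\gamma^\circ=1$. Write $\gamma=\delta\gamma^\circ+\nu$ and $\hg_1=\hd_1\gamma^\circ+\widehat\nu$, where $\nu$ and $\widehat\nu$ lie in the kernel of $\dot\beta^T$. The joint law of $(\hd,\epsilon,\widehat\nu-\nu)$ is free of $\nu$, and the law of $\widehat\nu-\nu$ is also free of $\delta$. Draw $\nu$ uniformly from a ball in this kernel. As the radius grows, the total variation distance between this uniform law and any fixed translate tends to zero. Conditioning on $(\hd,\epsilon,\widehat\nu-\nu)$ and using dominated convergence, we can choose the radius so that, for every $\delta$, the law of $(\hd,\epsilon,\widehat\nu)$ is within $\eta/2$ in total variation of that of $(\hd,\epsilon,\nu')$. Here $\nu'$ is uniform on the ball and independent of the rest.

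An observer of the $\hd_k$ alone can simulate $\nu'$ and the $\epsilon_k$, start from $\hd_1\gamma^\circ+\nu'$, update by \eqref{e:reg} as each $\hd_k$ arrives, and apply the limit rule. The resulting outcome law is within $\eta/2$ of an average of the subsequential limit laws of $O_n$ over scores with the same $\delta$.

This new rule is described by its conditional action probabilities, which are measurable functions of the $\hd_k$ observed so far. Approximate them by continuous ones in $L^1$ of the law at $\delta=0$. The laws with $|\delta|\le\delta_{\max}$ have densities bounded in $L^2$ with respect to that law. The approximation can therefore be made to change every such outcome law by at most $\eta/2$. Apply the continuous rule to the values $n^{1/2}\hb(t_k)$. By (a), its outcome law converges to that for $(\hd_k)$, which proves (c). \qed

\end{document}
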